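\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbf{P}}
\newcommand{\fE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}

\title[Fixed points and Dyson Brownian bridge]{Pattern-avoiding permutations and Dyson Brownian bridge: Fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove limit laws for the fixed points of a uniformly random permutation avoiding any one of the $d(d+1)$ patterns of length $d+1\ge4$ that Backelin, West and Xin showed to be Wilf-equivalent to a monotone pattern. There are three regimes, all governed by the eigenvalues of a traceless Hermitian Brownian bridge. For patterns such as $3412$ there are order $n^{1/2}$ fixed points, and the limit is a weighted sum of local times. For $23\cdots(d+1)1$ and its inverse there are order $n^{1/4}$, and the limit is a negative power of an extreme eigenvalue. For the reversed patterns, such as $2143$, the fixed points near the center form independent clusters placed at the eigenvalues.
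\end{abstract}

\maketitle

\section{Introduction}

The fixed points of a random permutation avoiding a pattern of length three are well understood. Following work of Elizalde \cite{El} and of Miner and Pak \cite{MP}, Hoffman, Rizzolo and Slivken \cite{HRS2} described them in terms of a Brownian excursion $\mathbf e$. A $\mathbf{231}$-avoiding permutation has order $n^{1/4}$ fixed points, spread out according to $\mathbf e_t^{-3/2}dt$. The fixed points of a $\mathbf{123}$-avoiding permutation lie at two places determined by $\mathbf e_{1/2}$. In this paper we find what replaces these statements for an infinite family of longer patterns. The excursion gives way to the eigenvalues of a matrix Brownian bridge, and a third behavior appears, in which the limit is a local time.

Write $I_k=12\cdots k$ and $J_k=k\cdots21$. The skew sum $\alpha\ominus\beta$ places $\beta$ to the southeast of $\alpha$, and the sum $\alpha\oplus\beta$ places it to the northeast. Throughout the paper
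\[
q=I_a\ominus J_b\ominus I_c,\qquad a,c\ge1,\quad b\ge0,\quad d=a+b+c-1\ge3,
\]
and $\Av_n(q)$ is the set of $q$-avoiding permutations of $[n]$. These patterns and their reverses are the ones shown in \cite{BWX} to be Wilf-equivalent to a monotone pattern. They include twelve of the patterns of length four. For $a\le j\le a+b$ put
\[
m_j=1+(a-1)\ind_{\{j=a\}}+(c-1)\ind_{\{j=a+b\}},
\]
so that $\sum_j m_j=d$.

Let $Z$ be the $d\times d$ traceless Hermitian Brownian bridge. Its diagonal entries are standard Brownian bridges conditioned to sum to zero, and its entries above the diagonal are independent complex Brownian bridges of variance $t(1-t)$. Let $\Lambda=(\lambda_1\ge\dots\ge\lambda_d)$ be its eigenvalue process. Let $L_j$ be the local time of $\lambda_j$ at zero, the measure with
\[
L_j([u,v])=\lim_{\epsilon\downarrow0}\frac1{2\epsilon}\int_u^v\ind_{\{|\lambda_j(t)|\le\epsilon\}}\,dt .
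\]
Note that $L_1=L_d=0$. Finally, for independent standard Brownian motions $G_1,\dots,G_d$ let
\[
M_d=\max\sum_{i=1}^{d-1}\sum_{l=1}^{i}(G_i-G_{i+1})(t_{i,l}).
\]
The maximum is over times in $[0,1]$ that \emph{interlace}, meaning that $t_{i+1,l}\le t_{i,l}\le t_{i+1,l+1}$.

\begin{theorem}\label{main}
Let $\sigma_n$ be uniform in $\Av_n(q)$, and let $\rho_n$ be uniform in $\Av_n(J_c\oplus I_b\oplus J_a)$.
\begin{enumerate}[(a)]
\item If $q$ is neither $1\ominus I_d$ nor $I_d\ominus1$, then
\[
\frac1{n^{1/2}}\sum_{i=1}^n\delta_{i/n}\ind_{\{\sigma_n(i)=i\}}\ \xrightarrow{\rm dist}\ \frac1{d\sqrt{2d}}\sum_{j=a}^{a+b}m_jL_j .
\]
\item If $q$ is $1\ominus I_d$ or $I_d\ominus1$, then
\[
\frac1{n^{1/4}}\sum_{i=1}^n\delta_{i/n}\ind_{\{\sigma_n(i)=i\}}\ \xrightarrow{\rm dist}\ \kappa_d\,\lambda_1(t)^{-3/2}\,dt,\qquad \kappa_d=\frac{\E M_d}{2^{9/4}d^{5/4}} .
\]
\item There are independent random variables $N_a,\dots,N_{a+b}$ in $\{0,1,2,\dots\}$, independent of $\Lambda$, with $\E N_j=m_j/(2d)$, such that
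\[
\sum_{i=1}^n\delta_{(i-n/2)/\sqrt{dn/2}}\,\ind_{\{\rho_n(i)=i\}}\ \xrightarrow{\rm dist}\ \sum_{j=a}^{a+b}N_j\,\delta_{\lambda_j(1/2)} .
\]
If $m_j=1$ then $N_j$ is a Bernoulli variable.
\end{enumerate}
In (a) and (b) the topology is that of weak convergence on $[0,1]$, and the expected total masses also converge. In (c) it is that of vague convergence on $\mathbb R$.
\end{theorem}

When $d=2$ we have $\E M_2=2/\sqrt\pi$ and $\lambda_1=\mathbf e/\sqrt2$, and the formulas in (b) and (c) reduce to the two parts of \cite[Theorem 1.1]{HRS2}. Parts (a) and (b) also give the mean number of fixed points and the limiting proportion of derangements. For patterns of length three these quantities are studied in \cite{El,MP}; see \cite{Va} for a recent account of the derangement problem. Let $\gamma_1\ge\dots\ge\gamma_d$ be the eigenvalues of the traceless GUE matrix $2Z(1/2)$, let $\varphi_j$ be the density of $\gamma_j$, and let $\mathrm{fp}$ denote the number of fixed points.

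\begin{corollary}\label{means}
In cases (a) and (b) respectively,
\[
\E\,\mathrm{fp}(\sigma_n)\sim\frac{\pi}{d\sqrt{2d}}\sum_{j=a}^{a+b}m_j\varphi_j(0)\,n^{1/2}
\quad\text{and}\quad
\E\,\mathrm{fp}(\sigma_n)\sim\kappa_d\frac{\Gamma(1/4)^2}{\sqrt\pi}\,\E\big[\gamma_1^{-3/2}\big]\,n^{1/4}.
\]
In both cases $\P(\mathrm{fp}(\sigma_n)=0)\to0$. For $q=\mathbf{4321},\mathbf{3421},\mathbf{3412}$ the limit in (a) is $mL_2/(3\sqrt6)$ with $m=1,2,3$ respectively, and $\E\,\mathrm{fp}(\sigma_n)\sim\frac{5m}{16}\sqrt{\pi n/2}$.
\end{corollary}

Apart from \cite{HRS2}, the closest earlier limit theorems concern $\mathbf{321}$-avoiding permutations \cite{HRS3}, pattern-avoiding involutions \cite{MRS}, and versions of these models biased by the number of fixed points \cite{CP,PR}. The only longer patterns treated there are monotone patterns in involutions, whose fixed points can be read off from the Robinson--Schensted shape. For the family considered here, Hohmeier and Slivken \cite{HS} determined the permuton limit.

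Our results have two limitations. Part (c) says nothing about fixed points at distance much more than $\sqrt n$ from the center, and these do occur when $a>1$ or $c>1$. Also, we do not reach patterns outside the family. In particular we prove nothing for the Wilf class of $\mathbf{1342}$, or for $\mathbf{1324}$ and $\mathbf{4231}$, which remain the main open case.

\subsection{Connections with invariance principles}
The $j$th \emph{layer} of a permutation is the set of its points at which the longest decreasing subsequence ending there has length $j$. We rely on the following theorem.

\begin{theorem}[{\cite[Theorem 2.1]{HRS4}}]\label{dyson}
Let $\hat\sigma_n$ be uniform in $\Av_n(J_{d+1})$. For $j\in[d]$, interpolate linearly between $(0,0)$, $(1,0)$ and the points $\big(s/(n+1),(t-s)/\sqrt{2dn}\big)$ for $(s,t)$ in the $j$th layer of $\hat\sigma_n$. The resulting $d$ functions converge in distribution to $\Lambda$ in $C([0,1],\mathbb R^d)$.
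\end{theorem}

We attach each point of $\sigma_n$ to one of $b+1$ curves. These follow $\lambda_a,\dots,\lambda_{a+b}$, and the $j$th carries a fraction $m_j/d$ of the points. A curve with $1<j<d$ crosses the diagonal, which explains (a). In (b) the only curve stays at distance of order $\sqrt n$ from the diagonal, so a fixed point must stray that far from its curve.

Theorem \ref{dyson} is too coarse to see either effect, and for a non-monotone pattern the points near a curve do not form an increasing sequence. We resolve them with growth diagrams drawn along the curve (Section \ref{words}). The tail of the distance from a point to its curve then comes from a last passage formula (Section \ref{arcs}). This formula takes the place of the Catalan counts used in \cite{HRS2}. Sections \ref{diag} and \ref{anti} prove Theorem \ref{main}, and the random walk estimates are in Appendix \ref{app}. The idea of comparing a pair of words with a walk in a Weyl chamber comes from \cite{HRS4}. The idea of carrying the layers through the bijection of \cite{BWX} comes from \cite{HS}.

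The letter $C$ denotes constants that may depend on $q$ and on the parameters $\delta,u,v$ below, and $c_0$ denotes small positive constants of the same kind.

\section{Encoding $q$-avoiding permutations by words}\label{words}

\subsection{Growth diagrams}
Fix a finite sequence of symbols, each an \emph{opener} or a \emph{closer}. A \emph{matching} pairs the openers bijectively with later closers. The pairs straddling a given cut in the sequence form a permutation, with openers as positions and closers as values. The matching \emph{avoids} a pattern if all these permutations do. Equivalently, a matching is a full rook placement on a Ferrers board.

\begin{theorem}[Fomin; see {\cite[Section 2]{Kr}}]\label{growth}
Matchings are in bijection with sequences of partitions from $\emptyset$ to $\emptyset$ in which each opener adds a box and each closer removes one. The numbers of rows and of columns of the partition at a cut are the lengths of the longest increasing and decreasing subsequences straddling it.

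Give an opener or closer the letter $i^+$ or $i^-$ if its box is in row $i$. The matching is recovered by applying, in any order, the rules
\begin{equation}\label{rules}
i^+l^-\to l^-i^+\ \ (i\ne l),\qquad i^+i^-\to(i-1)^-(i-1)^+\ \ (i\ge2),\qquad 1^+1^-\to\emptyset
\end{equation}
to adjacent letters. The first two rules move an opener past a closer, and the third matches them. Conversely, if a closer and the opener just after it are interchanged and the matching is kept, then the letters change by the inverse of one of the first two rules.
\end{theorem}

The rules define a partial matching on any word, and whether two letters are matched depends only on the part of the word between them. Any finite word in the letters $1^\pm,\dots,r^\pm$ can be extended on both sides to a sequence of partitions with at most $r$ rows. So no $r+1$ of its pairs straddling a cut are increasing.

\begin{theorem}[\cite{BWX,Re}]\label{bwx}
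On any sequence of openers and closers, the number of matchings avoiding $I_s\ominus J_t$ equals the number avoiding $I_{s+t}$. Moreover $|\Av_n(q)|=|\Av_n(J_{d+1})|$, and this number is asymptotic to a positive constant times $d^{2n}n^{-(d^2-1)/2}$.
\end{theorem}

\subsection{Corners and blocks}
Fix $j$ with $a\le j\le a+b$ and write $q=\alpha\ominus\beta$, where $\alpha=I_a\ominus J_{j-a}$ has length $j$. Identify $\sigma\in\Av_n(q)$ with its set of points and let
\[
R(x,y)=\{(s,t)\in\sigma:s\le x,\ t\ge y\}.
\]

\begin{definition}
A pair $(x,y)$ is a \emph{$j$-corner} if $R(x,y)$ contains $\alpha$ but $R(x-1,y)$ and $R(x,y+1)$ do not. The $j$-corners form an increasing sequence $(X_k,Y_k)_{k=1}^K$, and we set $X_0=Y_0=0$ and $X_{K+1}=Y_{K+1}=n+1$. A point of $\sigma$ is \emph{$j$-lower} if it is strictly southeast of some $j$-corner, and \emph{$j$-upper} otherwise.
\end{definition}

By minimality all points of $R(X_k,Y_k)$ are $j$-upper, and every copy of $\alpha$ in it uses column $X_k$ and row $Y_k$. So if $\alpha$ ends with its minimum, each corner is a point of $\sigma$. The only other case is $j=a\ge2$, which we call the \emph{split case}. There the row and the column of a corner hold two different points of $R(X_k,Y_k)$.

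The \emph{block} $B_k$ consists of, in this order: row $Y_k$, column $X_k$, the columns strictly between $X_k$ and $X_{k+1}$, and the rows strictly between $Y_k$ and $Y_{k+1}$. Row $0$ and column $0$ are fictitious. We write $|B_k|$ for the number of rows and columns in $B_k$. Listing $B_0,\dots,B_K$ in turn orders all the rows and columns.

In this order a $j$-lower point has its row before its column, so these points form a matching with rows as openers. Those straddling a cut are southeast of a single corner, so this matching avoids $\beta^{-1}=I_c\ominus J_{a+b-j}$. The $j$-upper points that are not corners have their column before their row, so they form a matching with columns as openers. Those straddling a cut lie in some $R(X_{k+1}-1,Y_k+1)$, so this matching avoids $\alpha$.

By Theorems \ref{growth} and \ref{bwx}, the upper and lower matchings are encoded by sequences of partitions with at most $j-1$ and $d-j$ rows. We apply Theorem \ref{growth} directly to the upper matching if $j=a$, and to the lower matching if $j=a+b$. In the other cases we first apply a fixed bijection supplied by Theorem \ref{bwx}.

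In the split case, row $Y_k$ and column $X_k$ carry the letters $(a-1)^-(a-1)^+$. Indeed, after interchanging them the straddling pairs are the points of $R(X_k,Y_k)$, so the new partition has $a$ rows. By \eqref{rules} no other letters allow this.

Now label the rows and columns of $\sigma$. Those of the corners get the label $j$. Any other upper row or column with letter $i^\pm$ gets the label $i$, and a lower one with letter $i^\pm$ gets the label $d+1-i$. The labels of the columns and of the rows form a pair of words
\[
\Phi_j(\sigma)\in[d]^n\times[d]^n .
\]
The map $\Phi_j$ is injective, since the words determine the corners and both matchings.

For $i\neq j$, let $S_k(i)$ be the number of columns before $X_k$ labelled $i$ minus the number of rows before $Y_k$ labelled $i$. The coordinates of $S_k$ are the parts of the upper partition and the negatives of the parts of the lower one. Hence $S_0=S_{K+1}=0$ and
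\begin{equation}\label{cone}
S_k\in\W:=\{x:\ x_1\ge\dots\ge x_{j-1}\ge0\ge x_{j+1}\ge\dots\ge x_d\}\quad\text{for all }k.
\end{equation}
The height of the $k$th corner above the diagonal is
\[
H_k=Y_k-X_k=-\sum_iS_k(i).
\]

\begin{lemma}\label{transfer}
There is a bijection $\sigma\mapsto\hat\sigma$ from $\Av_n(q)$ to $\Av_n(J_{d+1})$ such that, for $a\le j\le a+b$, the $j$-corners of $\sigma$ are the points of the $j$th layer of $\hat\sigma$.
\end{lemma}

\begin{proof}
First rematch the $(a+b)$-lower rows and columns by conjugating all their partitions. The new matching avoids $J_c$. A rectangle $R(x,y)$ that is affected contains the rectangle of an $(a+b)$-corner, which is not affected. So no $j$-corner changes, and the result avoids $I_a\ominus J_{b+c}$.

If $a\ge2$, next put a point at each $a$-corner. Rematch the other $a$-upper rows and columns by deleting the corner letters and conjugating all the partitions. The new matching avoids $J_a$. It has a copy of $J_{a-1}$ northwest of each corner, because $S_k(a-1)\ge1$. So $R(x,y)$ now contains $J_a$ exactly when it used to contain $I_a$, and the $a$-lower points have not moved.

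A rectangle contains $I_a\ominus J_t$, with $t\geq1$, exactly when it contains a copy of $J_t$ made of $a$-lower points. Hence the final permutation $\hat\sigma$ avoids $J_{d+1}$, and the $j$-corners of $\sigma$ give the minimal rectangles of $\hat\sigma$ containing $J_j$. The corners of these rectangles are the points of the $j$th layer. Both steps are injective, so the map is a bijection by Theorem \ref{bwx}.
\end{proof}

\subsection{Arcs}
For any pair of words, finite or infinite, let $X_k$ and $Y_k$ be the positions of the $k$th label $j$. Define the blocks, the letters, $S_k$ and $H_k$ as above. The \emph{$j$-arcs} are the following pairs (column, row):
\begin{itemize}
\item outside the split case, the corners $(X_k,Y_k)$;
\item in the split case, the pairs matched by \eqref{rules} among the upper letters, with $(a-1)^-(a-1)^+$ inserted at each corner;
\item if $j=a+b$, also the pairs matched by \eqref{rules} among the lower letters.
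\end{itemize}

\begin{lemma}\label{groups}
Each point of $\sigma\in\Av_n(q)$ is a $j$-arc of $\Phi_j(\sigma)$ for exactly one $j$, and all arcs that avoid the fictitious row and column are points of $\sigma$.
\end{lemma}

\begin{proof}
The set of $j$-upper points grows with $j$. The $a$-upper points are the $a$-arcs of the first two kinds. For $j>a$, the $j$-corners are the $(j-1)$-lower points with no $(j-1)$-lower point to their northwest. These are exactly the points that are $(j-1)$-lower and $j$-upper. The remaining points are the $(a+b)$-lower ones, which are the arcs of the third kind.
\end{proof}

An arc \emph{starts} in the block of its opener. Its \emph{span} is the number of blocks from there to the block of its closer. A corner starts in its own block and has span $0$. If $(s,t)$ starts in $B_k$ and has span $\ell$, its \emph{offset} is $h=(s-X_k)-(t-Y_k)$, and
\begin{equation}\label{offset}
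\ell-|B_k|\le|h|\le|B_k|+\dots+|B_{k+\ell}|.
\end{equation}
Let $\xi_k(h)$ be the number of arcs starting in $B_k$ with offset $h$. Let $\xi^\Sigma_k(h)$ count only those whose span is in a set $\Sigma$. An arc has $s=t$ exactly when $h=H_k$, so the number of $j$-arcs on the diagonal is
\begin{equation}\label{count}
\sum_k\xi_k(H_k).
\end{equation}
Here $H_k$ depends only on $B_0,\dots,B_{k-1}$, and the function $\xi_k$ depends only on $B_k,B_{k+1},\dots$.

\section{The lengths of arcs}\label{arcs}

We write $\P$ and $\E$ when the words are $\Phi_j(\sigma_n)$. We write $\fP$ and $\fE$ for the \emph{free model}, in which they are two independent infinite words with i.i.d.\ uniform labels. In the free model the blocks are i.i.d. Each label other than $j$ occurs on average once among the columns of a block and once among its rows. The process $S_k$ is a symmetric random walk with exponential tails. Its steps have variances $4$ and covariances $2$, like the vector $\sqrt2\,(G_i(1)-G_j(1))_{i\ne j}$.

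The next lemma counts the letters that the rules leave unmatched. It is in the spirit of the piecewise linear formulas for the inverse Robinson--Schensted--Knuth map in \cite{NY}.

\begin{lemma}\label{lpp}
Let $w_1\cdots w_N$ be a word in the letters $1^\pm,\dots,r^\pm$. Let $x_i(t)$ be the number of letters $i^+$ minus the number of letters $i^-$ in $w_1\cdots w_t$, and let $x_{r+1}=0$. The number of closers left unmatched by \eqref{rules} is
\[
\max\sum_{i=1}^r\sum_{l=1}^i(x_{i+1}-x_i)(t_{i,l}),
\]
where the maximum is over interlacing times in $\{0,\dots,N\}$.
\end{lemma}

\begin{proof}
A \emph{state} is a set of $r$ particles on distinct sites in $[2r]$. Write $U\le U'$ if, for each $l$, the $l$th particle of $U$ is at or below the $l$th particle of $U'$. A \emph{history} is a sequence of states $U_1\le\dots\le U_N$. At time $t$ it scores $+1$ if $w_t=i^-$ and $i\in U_t$, it scores $-1$ if $w_t=i^+$ and $i\in U_t$, and it scores $0$ otherwise.

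For $l\le i\le r$, let $t_{i,l}$ be the number of times at which more than $i-l$ particles are in $[i]$. The arrays arising in this way are exactly the interlacing ones. Site $i$ is occupied during the intervals $(t_{i-1,l-1},t_{i,l}]$ for $l\le i$, where $t_{i-1,0}=0$. So the total score is the displayed sum.

We claim that the rules preserve the best score. Fix the states $U\le U'$ just before and just after the two letters being rewritten, using the least or greatest state at an end of the word. We compare the best scores that the two letters can earn with states between $U$ and $U'$.

Suppose the letters are $i^+$ and $l^-$ with $i\ne l$. The states between $U$ and $U'$ are the systems of distinct representatives of $r$ intervals, so they are the bases of a matroid \cite{BMN}. If one of them omits $i$ and another contains $l$, basis exchange gives one that does both. Hence in either order each letter can earn its own best score.

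The best score of $i^+i^-$ is $1$ if some particle is below $i$ in $U$ and at or above $i$ in $U'$, and it is $0$ otherwise. To see this, join $U$ to $U'$ by single jumps and use the states just before and after a jump from $i-1$ to $i$. The same description gives the best score of $(i-1)^-(i-1)^+$. For $i=1$ there is no such particle, so the best score is $0$, as for the empty word. This proves the claim.

When no rule applies, the word consists of the unmatched closers followed by the unmatched openers. Its best score is the number of closers, attained by occupying all of $[r]$ and then none of it.
\end{proof}

Put $f(h)=\fE\,\xi_0(h)$ and $f^\Sigma(h)=\fE\,\xi_0^\Sigma(h)$. Consider the openers of $B_0$ among the letters that define the $j$-arcs. For $\ell\ge1$, let $T(\ell)$ be the expected number of them that are not matched within $B_0,\dots,B_{\ell-1}$.

\begin{lemma}\label{tails}
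We have $\sum_hf(h)=m_j$, and for $\ell\geq1$,
\[
T(\ell)\le C\ell^{-1/2},\qquad\sum_h(|h|+1)f^{[0,\ell]}(h)\le C\ell^{1/2}.
\]
If $q=1\ominus I_d$, $0<\eta<1$ and $\Sigma=[\eta\sqrt n,\sqrt n/\eta)$, then weakly
\begin{equation}\label{stable}
n^{1/4}\sum_hf^\Sigma(h)\,\delta_{h/\sqrt n}\longrightarrow2^{-3/2}\sqrt d\;\E M_d\;x^{-3/2}\ind_{[d\eta,d/\eta]}(x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The expected number of unmatched openers in the first $\ell$ blocks is $T(1)+\dots+T(\ell)$. It equals the expected number of unmatched closers, since the steps of $S$ have mean zero. At the ends of blocks, the functions $x_i$ of Lemma \ref{lpp} are coordinates of $\pm S_k$. Inside $B_k$ they move by at most $|B_k|$. So $T(1)+\dots+T(\ell)\le C\sqrt\ell$, and $T(\ell)\le C\ell^{-1/2}$ because $T$ is decreasing. In particular every opener is almost surely matched, which gives $\sum_h f(h)=m_j$.

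The number of arcs from $B_0$ with span at least $i\ge1$ is independent of $B_i$. So \eqref{offset} bounds the sum of $(|h|+1)f^{[0,\ell]}(h)$ by $C+C\sum_{i\le\ell}T(i)\le C\sqrt\ell$.

If $q=1\ominus I_d$ then $j=1$ and $r=d-1$. The maximum in Lemma \ref{lpp} is a Lipschitz function of $(x_i)$ in the uniform norm. By Donsker's theorem and uniform integrability,
\[
T(1)+\dots+T(\ell)\sim\sqrt{2\ell}\,\E M_d .
\]
Monotonicity gives $T(\ell)\sim\E M_d/\sqrt{2\ell}$. Outside an event of probability $O(e^{-n^{c_0}})$, every arc from $B_0$ of span $\ell\le\sqrt n/\eta$ has offset within $n^{1/3}$ of $d\ell$. This gives \eqref{stable}.
\end{proof}

\section{Fixed points of $q$-avoiding permutations}\label{diag}

A permutation and its inverse have the same fixed points, so in case (b) we may take $q=1\ominus I_d$. Then $j=1$. Define $\omega_n$, $\pi_k$ and, for $0<\eta<1$, a set of spans $\Sigma_\eta$ as follows:
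\[
\begin{array}{llll}
\text{case (a):}&\omega_n=n^{1/2},&\pi_k(h)=k^{-1/2},&\Sigma_\eta=[0,1/\eta];\\[2pt]
\text{case (b):}&\omega_n=n^{1/4},&\pi_k(h)=\min\{k^{-1/2},(|h|+1)/k\},&\Sigma_\eta=[\eta\sqrt n,\sqrt n/\eta).
\end{array}
\]
Our first lemma bounds the contribution of one block to \eqref{count}.

\begin{lemma}\label{oneblock}
Fix $\delta>0$. For $1\le k\le(1-\delta)n/d$ and every set $\Sigma$ of spans,
\[
\E\,\xi_k^\Sigma(H_k)\le Ck^{-2}+C\sum_hf^\Sigma(h)\pi_k(h).
\]
In particular $\E\,\xi_k(H_k)\le C\omega_k/k$.
\end{lemma}

The second lemma replaces \eqref{count} by a continuous functional of the curve. Let $\chi_\epsilon(x)=\epsilon^{-1}(1-|x|/\epsilon)_+$ and
\[
\nu_{n,\eta}=\frac{\sqrt n}{\omega_n}\sum_hf^{\Sigma_\eta}(h)\,\delta_{h/\sqrt n}.
\]

\begin{lemma}\label{smooth}
Fix $0<u<v<1$ and let $\I$ be the set of integers in $[un/d,vn/d]$. Then
\[
\limsup_{n\to\infty}\E\left|\frac1{\omega_n}\sum_{k\in\I}\xi_k^{\Sigma_\eta}(H_k)-\frac1n\sum_{k\in\I}(\chi_\epsilon*\nu_{n,\eta})\Big(\frac{H_k}{\sqrt n}\Big)\right|\le C_\eta\sqrt\epsilon .
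\]
\end{lemma}

We prove these lemmas after deducing the theorem from them.

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
Let $F_n$ be the random measure on the left side. By Lemma \ref{groups}, the fixed points are counted by summing \eqref{count} over $j$. Outside the exceptional event of Lemma \ref{dominate}(i), a fixed point counted by $\xi_k(H_k)$ is within $2n^{0.55}$ of $dk$, and $B_0$ contributes at most $n^{0.05}$.

We first dispose of the ends. Lemma \ref{oneblock}, applied with $\delta=1/3$, gives $\E F_n([0,u])\le C_0u^{1/4}+o(1)$ for $u\le1/4$, with $C_0$ depending only on $q$. Reflection in the antidiagonal preserves $q$ and sends a fixed point $i$ to $n+1-i$. So the same bound holds for $[1-u,1]$.

Now fix $0<u<v<1$. By Lemma \ref{oneblock}, $F_n([u,v])$ differs by $o(1)$ in $L^1$ from $\omega_n^{-1}\sum_j\sum_{k\in\I}\xi_k(H_k)$. By Lemmas \ref{tails} and \ref{oneblock}, the arcs with span outside $\Sigma_\eta$ contribute at most $C\sqrt\eta+o(1)$ to its mean. Here we use $\pi_k(h)\le k^{-1/2}$ for the long arcs, and in case (b) we use $\pi_k(h)\le(|h|+1)/k$ for the short ones. By Lemma \ref{smooth}, at a further cost of $C_\eta\sqrt\epsilon+o(1)$ in $L^1$, we may replace $F_n([u,v])$ by
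\begin{equation}\label{proxy}
\sum_j\frac1n\sum_{k\in\I}(\chi_\epsilon*\nu_{n,\eta})(H_k/\sqrt n).
\end{equation}

The measures $\nu_{n,\eta}$ converge weakly to a limit $\nu_\eta$. In case (a) it is a multiple of $\delta_0$ whose mass increases to $m_j$ as $\eta\downarrow0$. In case (b) it is given by \eqref{stable}. By Theorem \ref{dyson} and Lemmas \ref{transfer} and \ref{dominate}(i), the processes $H_{\lfloor nt/d\rfloor}/\sqrt n$ converge in distribution to $\sqrt{2d}\,\lambda_j(t)$, uniformly on $[u,v]$ and jointly in $j$. So \eqref{proxy}, which is bounded, converges in distribution to
\begin{equation}\label{proxylim}
\sum_j\frac1d\int_u^v(\chi_\epsilon*\nu_\eta)\big(\sqrt{2d}\,\lambda_j(t)\big)\,dt .
\end{equation}

Let $\epsilon\downarrow0$ and then $\eta\downarrow0$. By the Karlin--McGregor formula, the law of $\Lambda$ on $[u,v]$ has a bounded density with respect to a Brownian motion in the hyperplane $\sum x_i=0$ with a Gaussian initial law. So in case (a) the local times exist, and \eqref{proxylim} converges in $L^1$ to $(d\sqrt{2d})^{-1}\sum_j m_jL_j([u,v])$. In case (b), bounded and then monotone convergence give the limit
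\[
\frac1d\,2^{-3/2}\sqrt d\,\E M_d\,(2d)^{-3/4}\int_u^v\lambda_1(t)^{-3/2}\,dt=\kappa_d\int_u^v\lambda_1(t)^{-3/2}\,dt .
\]
Since $\Lambda(t)$ has the law of $\sqrt{t(1-t)}\,\gamma$, we have
\begin{equation}\label{limmeans}
\E L_j(dt)=\frac{\varphi_j(0)\,dt}{\sqrt{t(1-t)}},\qquad\E\,\lambda_1(t)^{-3/2}=\frac{\E\,\gamma_1^{-3/2}}{(t(1-t))^{3/4}} .
\end{equation}
Both are integrable on $[0,1]$; note that $\gamma_1\ge|\gamma|/d$ and that $|\gamma|^2$ is $\chi^2$ with $d^2-1$ degrees of freedom.

The argument applies to finitely many intervals at once, and the limit has no atoms. With the bound at the ends, this gives the convergence of $F_n$. All errors were estimated in $L^1$, so the expected total mass converges too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{means}]
Integrate \eqref{limmeans} to get the means. For the derangements it suffices to show that the limiting measure is almost surely nonzero. This is clear in case (b). In case (a) some $j\in[a,a+b]$ has $1<j<d$, so $\varphi_j(0)>0$. For traceless Hermitian Brownian motion, scaling shows that the probability that the $j$th eigenvalue gains local time in $[0,t]$ is positive and independent of $t$. By Blumenthal's law it is $1$. The bridge is absolutely continuous with respect to the motion on $[0,1/2]$, so $L_j\neq0$ almost surely.

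For $d=3$ we have $\gamma_2=\sqrt{2/3}\,|\gamma|\sin\theta$, where $\theta$ is independent of $|\gamma|$ and has density $(6/\pi)\cos^23\theta$ on $(-\pi/6,\pi/6)$. Hence
\[
\varphi_2(0)=\frac6\pi\sqrt{3/2}\,\E|\gamma|^{-1}=\frac{15\sqrt3}{16\sqrt\pi}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{oneblock}}
Let $p=d(d-1)/2$ and $\tau=\min\{k:S_k\notin\W\}$. Put $\ell=\lceil k^{2/3}\rceil$ and $m=k+\ell+1$. Let $\mathcal B$ be the event that $|H_k|+|B_k|>\ell$ or $|S_m-S_k|>\sqrt k$. Then $\fP(\mathcal B)\le Ce^{-c_0k^{1/3}}$. Off $\mathcal B$, every arc counted by $\xi_k(H_k)$ has span at most $\ell$, by \eqref{offset}. Apply Lemma \ref{dominate}(ii) to
\[
\xi_k^{\Sigma\cap[0,\ell]}(H_k)\ind_{\mathcal B^c}+|B_k|\ind_{\mathcal B}.
\]
The second term and the exponential errors contribute $O(k^{-2})$. In the free model $\xi_k$ is independent of the earlier blocks. So the first term contributes at most $C\sum_hf^\Sigma(h)Q_k(h)$, where
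\[
Q_k(h)=\fE\big[(\sqrt k+|S_k|)^p;\ \tau>k,\ H_k=h\big].
\]

We show that $Q_k\le C\pi_k$, and we may assume $k\ge3$. Cut the first $k$ steps into three nearly equal parts, with increments $S',S'',S'''$, and keep the constraint to stay in $\W$ only on the first part. The weight is at most
\[
C\big((\sqrt k+|S'|)^p+|S''|^p+|S'''|^p\big).
\]
Each of these three terms is independent of one of the last two parts. The contribution of that part to $H_k$ takes any given value with probability at most $Ck^{-1/2}$. With Lemma \ref{survive} this gives $Q_k(h)\le Ck^{-1/2}$.

In case (b) we have $\W=\{0\ge x_2\ge\dots\ge x_d\}$. It has at most $(h+1)^{d-2}$ lattice points with $H=h$, all of norm at most $h$. Each has probability at most $Ck^{-p/2}k^{-(d-1)/2}$ of being reached at time $k$ with $\tau>k$. For $0\le h\le\sqrt k$, since $d\ge3$,
\[
Q_k(h)\le C(h+1)^{d-2}k^{-(d-1)/2}\le C(h+1)/k .
\]

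The last assertion of the lemma is immediate in case (a). In case (b), split the arcs at span $\sqrt k$ and use Lemma \ref{tails}. \qed

\subsection{Proof of Lemma \ref{smooth}}
Drop the superscript $\Sigma_\eta$, and let $\ell$ be the largest integer in $\Sigma_\eta$. By Lemma \ref{dominate}(iii) it suffices to bound the $L^2$ norm in the free model, uniformly in the value of $S$ at the start of $\I$. Write $\|f\|=\sum_hf(h)$. By Lemma \ref{tails},
\[
\|f\|\le C_\eta\,\omega_n/\sqrt n,\qquad\|f\|\sqrt{\ell+1}\le C_\eta .
\]
We use repeatedly that $i\geq1$ steps of $H$ take any given value with probability at most $Ci^{-1/2}$.

Let $D_k=\xi_k(H_k)-f(H_k)$. It has mean zero given the blocks before $B_k$, and it is determined by the blocks up to $B_{k+\ell}$. Therefore
\[
\fE\Big(\sum_{k\in\I}D_k\Big)^2\le2\sum_{k\in\I}\sum_{k'=k}^{k+\ell}\fE\big[\xi_k(H_k)\xi_{k'}(H_{k'})+f(H_k)f(H_{k'})\big].
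\]
We have $\fE\sum_kf(H_k)\le C\sqrt n\|f\|\le C_\eta\omega_n$. Given $H_k$, the sum of $f(H_{k'})$ over $k\le k'\le k+\ell$ has mean at most $C\|f\|\sqrt{\ell+1}\le C_\eta$. So the terms in $f$ total at most $C_\eta\omega_n$.

For the terms in $\xi$ the two cases differ. In case (a), $\ell$ is fixed and $\sum_h\xi_k(h)\le|B_k|$. So these terms total at most
\[
\sum_k\sup_h\fP(H_k=h)\;\fE\big[|B_0|(|B_0|+\dots+|B_\ell|)\big]\le C_\eta\sqrt n .
\]
In case (b), the counted arcs that start in $\lceil\eta\sqrt n\rceil$ consecutive blocks all straddle a common cut. They lie on one diagonal, so they form an increasing sequence, and there are at most $d-1$ of them. Hence $\sum_{k'=k}^{k+\ell}\xi_{k'}(H_{k'})\le C_\eta$ surely, and these terms total at most $C_\eta\omega_n$. In both cases $\sum_kD_k$ has $L^2$ norm $O(\sqrt{\omega_n})=o(\omega_n)$.

It remains to smooth $f$. Let $V(h)$ be the number of $k\in\I$ with $H_k=h$, and let $g(y)=n^{-1/2}\chi_\epsilon(y/\sqrt n)$. Then $\sum_yg(y)=1+o(1)$ and
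\[
\sum_{k\in\I}f(H_k)-\frac{\omega_n}n\sum_{k\in\I}(\chi_\epsilon*\nu_{n,\eta})\Big(\frac{H_k}{\sqrt n}\Big)=\sum_hf(h)\Big(V(h)-\sum_yg(y)V(h+y)\Big).
\]
By Lemma \ref{visits} the right side has $L^2$ norm at most $\|f\|\sqrt n\,(C\sqrt\epsilon+o(1))$. This is at most $C_\eta\omega_n(\sqrt\epsilon+o(1))$. \qed

\section{Fixed points for the reversed patterns}\label{anti}

Take $\rho_n(i)=\sigma_n(n+1-i)$. The fixed points of $\rho_n$ are the values $t$ of the points $(s,t)$ of $\sigma_n$ with $s+t=n+1$. For such a point, $t-n/2=(t-s+1)/2$.

In the free model $X_k+Y_k$ is an aperiodic renewal process with mean step $2d$. So as $y\to\infty$, the number of $j$-arcs with $s+t=y$ and span at most $\ell$ converges in law. The limit $N_j^\ell$ is the same count for the two-sided stationary sequence of blocks. As $\ell\to\infty$ it increases to a variable $N_j$ of mean $m_j/(2d)$. If $m_j=1$ then all arcs are corners, and $N_j$ is the indicator of a renewal.

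\begin{lemma}\label{longarcs}
The probability that $\Phi_j(\sigma_n)$ has an arc with $s+t=n+1$ and span in $(\ell,n^{2/3}]$ tends to $0$ as $n\to\infty$ and then $\ell\to\infty$.
\end{lemma}

\begin{lemma}\label{local}
Fix $\ell$, and let $N_{j,n}^\ell$ count the $j$-arcs of $\Phi_j(\sigma_n)$ with $s+t=n+1$ and span at most $\ell$. These counts and the rescaled curves of corners converge jointly in distribution to $(N_j^\ell)_j$ and $(\lambda_j)_j$. In the limit the $N_j^\ell$ are independent of each other and of $\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} (c)]
Work outside the exceptional event of Lemma \ref{dominate}(i). By \eqref{offset}, an arc of span more than $n^{2/3}$ has $|t-s|\ge n^{2/3}/2$, so it does not affect the vague limit. An arc of span at most $\ell$ with $s+t=n+1$ starts in a block $B_k$ with $dk=n/2+o(n)$, and $t-s=H_k+o(\sqrt n)$. Its rescaled position $(t-n/2)/\sqrt{dn/2}$ is therefore $H_k/\sqrt{2dn}+o(1)$. The theorem follows from Lemmas \ref{longarcs} and \ref{local} on letting $\ell\to\infty$.
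\end{proof}

\subsection{Proof of Lemma \ref{longarcs}}
Let $k_0=\lfloor n/(3d)\rfloor$ and $m=\lfloor2n/(3d)\rfloor$. With high probability all the arcs in question lie within $B_{k_0},\dots,B_{m-1}$. Let $N$ be the number of them that do. The sum $X_k+Y_k$ takes each value at most once, so $\fE[N\mid B_0,\dots,B_{k_0-1}]\le T(\ell)$. For $A\ge1$, Lemmas \ref{survive} and \ref{dominate}(ii) give
\[
\E\big[N;\ |S_m|\le A\sqrt n\big]\le CA^pT(\ell)+o(1),\qquad\P(|S_m|>A\sqrt n)\le CA^{-p}+o(1).
\]
Let $\ell\to\infty$ and then $A\to\infty$. \qed

\subsection{Proof of Lemma \ref{local}}
We need an encoding that shows all the curves at once. Let $\Psi(\sigma)$ be the pair of words obtained as follows. Label the $a$-upper rows and columns as in $\Phi_a(\sigma)$, those of the $j$-corners by $j$, and the $(a+b)$-lower ones as in $\Phi_{a+b}(\sigma)$. Then $\Psi(\sigma)$ has the same $j$-arcs as $\Phi_j(\sigma)$ for every $j$. So $\Psi$ is injective, and Lemma \ref{dominate}(i) applies to it.

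We claim that the image of $\Psi$ is the set of pairs of words satisfying the following conditions.
\begin{enumerate}[(1)]
\item Each label occurs equally often in the two words.
\item Read along the blocks for $j=a$, the upper letters describe a sequence of partitions. In the split case the corner letters are included.
\item For $a\le j<a+b$, each $(j+1)$-corner is strictly southeast of a $j$-corner.
\item Read along the blocks for $j=a+b$, the lower letters describe a sequence of partitions.
\end{enumerate}
These conditions are necessary by Section \ref{words}. Conversely, given such words, let $\sigma$ consist of all their arcs. By (3) and (4), every arc other than the upper $a$-arcs is strictly southeast of an $a$-corner of the words. So for $j=a$, Theorem \ref{growth} shows that $R(X_{k+1}-1,Y_k+1)$ avoids $I_a$ and that $R(X_k,Y_k)$ contains it. Thus $\sigma$ has the prescribed $a$-corners. Inductively, its $(j+1)$-corners are the left-to-right maxima among its $j$-lower points, and by (3) and (4) these are the prescribed ones. Finally the lower matching avoids $I_c$, so $\sigma$ avoids $q$. This proves the claim.

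With high probability, conditions (2)--(4) hold with a margin of $n^{0.4}$ wherever they involve positions within $n^{0.7}$ of $n/2$. For (3) this follows from Theorem \ref{dyson}, since the $\lambda_j(1/2)$ are distinct and blocks have size at most $n^{0.05}$. For (2) and (4) we need the gaps in \eqref{cone} to be at least $2n^{0.4}$ for $|dk-n/2|\le2n^{0.7}$. Take the free model started from any point at time $\lfloor n/(3d)\rfloor$. Each gap at time $\lfloor n/(2d)\rfloor$ exceeds $n^{0.45}$ in absolute value with probability $1-o(1)$, and it varies by at most $n^{0.4}$ over this range. Lemma \ref{dominate}(iii) transfers this to $\sigma_n$.

Let $w=\lfloor n^{0.3}\rfloor$. Cut both words of $\Psi(\sigma_n)$ into intervals of length $w$, with a uniform offset independent of $\sigma_n$. Call an interval \emph{central} if it lies within $n^{0.6}$ of $n/2$. Let $\F$ be generated by the offset, the labels outside the central intervals, and the label counts in each central interval. By Lemma \ref{dominate}(i), with high probability every stretch of length at least $n^{0.25}$ in either word has all label frequencies within $n^{-0.1}$ of $1/d$.

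Rearranging labels inside the central intervals moves corners and partitions by $O(w)$. So with high probability every such rearrangement still satisfies (1)--(4). That event is in $\F$. On it, the central intervals are conditionally independent uniform arrangements given $\F$.

Each corner is determined by $\F$ to within $w$, so the rescaled curves are determined by $\F$ up to $o(1)$. For the same reason, $N^\ell_{j,n}$ depends only on $\F$ and on the intervals within $O(w)$ of an $\F$-measurable location in each word. With high probability these locations are central, and for different $j$ they are at least $n^{0.4}$ apart. The counts are then conditionally independent given $\F$.

It remains to find the conditional law of one count. Fix $j$, and read the words block by block up to the first corner with $X_k+Y_k\ge n-n^{0.1}$. Because the offset is independent of $\sigma_n$, with high probability at least $n^{0.25}$ labels remain unread in the current interval of each word. Their frequencies are within $n^{-0.1}$ of $1/d$. So, given $\F$ and what has been read, the next $\lfloor3n^{0.1}\rfloor$ labels of the two words are within $O(n^{-0.05})$ in total variation of i.i.d.\ uniform labels. With high probability they determine $N_{j,n}^\ell$, and $n+1-X_k-Y_k\ge n^{0.1}/2$. By the renewal theorem, the conditional law of $N^\ell_{j,n}$ given $\F$ converges in probability to the law of $N_j^\ell$. \qed

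\appendix
\section{Technical lemmas}\label{app}

Recall that $p=d(d-1)/2$ and that $\tau$ is the exit time of $S$ from $\W$. Write $\fP_x$ for the free model with $S_0=x$.

\begin{lemma}\label{survive}
For $m\ge1$ and lattice points $x\in\W$,
\[
\fP_x(\tau>m)\le C(1+|x|)^pm^{-p/2}.
\]
Moreover,
\[
\fE[(\sqrt m+|S_m|)^{2p};\tau>m]\le Cm^{p/2},\qquad\fE[(\sqrt m+|S_m|)^{p};\tau>m]\le C .
\]
\end{lemma}

\begin{proof}
Let $z=(j-i)_{i\ne j}$. A lattice point $x$ is in $\W$ exactly when $x+z$ is in its interior. By the covariance found in Section \ref{arcs}, a linear change of variables makes the steps of $S$ isotropic and turns $\W$ into the Weyl chamber of type $A_{d-1}$. The positive harmonic function of this chamber is the Vandermonde determinant, which has degree $p$. By \cite[Theorems 1 and 3]{DW}, $\fP(\tau>m)$ is asymptotic to a positive multiple of $m^{-p/2}$. Also, given $\tau>m$, the vector $S_m/\sqrt m$ converges to a law with positive density inside $\W$. Hence for large integers $r$,
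\[
\fP(\tau>r^2,\ S_{r^2}\in rz+\W)\ge c_0r^{-p}.
\]
Choose a large $r\le C(1+|x|)$ with $rz-x\in\W$. Moving the starting point by an element of $\W$ can only help the walk to survive. So
\[
c_0r^{-p}\,\fP_x(\tau>m)\le\fP(\tau>r^2+m)\le Cm^{-p/2}.
\]

For the second bound, split $S_m$ into its increments over dyadic time intervals. Minkowski's inequality gives
\[
\|S_m\ind_{\{\tau>m\}}\|_{2p}\le C+C\sum_{2^i\le m}\fP(\tau>2^i)^{1/(2p)}2^{i/2}\le Cm^{1/4}.
\]
The third bound follows from the first two by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma compares $\Phi_j(\sigma_n)$ with the free model. A function of the first $m$ blocks is set to $0$ if there are fewer blocks.

\begin{lemma}\label{dominate}
\begin{enumerate}[(i)]
\item For any injection $\Phi:\Av_n(q)\to[d]^n\times[d]^n$, the probability that $\Phi(\sigma_n)$ lies in a given set is at most $Cn^{(d^2-1)/2}$ times the probability that two uniform words do. In particular, outside an event of probability $O(e^{-n^{c_0}})$, all blocks have $|B_k|\le n^{0.05}$, and $|X_k-dk|,|Y_k-dk|\le n^{0.55}$ for all $k\le K+1$.
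\item Fix $\delta>0$ and let $m\le(1-\delta)n/d$. Let $A\ge0$ be a function of $B_0,\dots,B_{m-1}$ that is at most $n^2$ on the image of $\Phi_j$. Then
\[
\E A\le C\,\fE\big[A\,(1+|S_m|)^p;\ \tau>m\big]+Ce^{-c_0n}.
\]
\item If in addition $A$ is a function of $S_{k_0}$ and $B_{k_0},\dots,B_{m-1}$, with $k_0\ge\delta n/d$, then
\[
\E A\le C\sup_x\fE[A^2\mid S_{k_0}=x]^{1/2}+Ce^{-c_0n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Theorem \ref{bwx} and Chernoff bounds.

For (ii), take two uniform words of length $n$ and let $N=\lfloor\delta n/(4d)\rfloor$. Expose the first $m+N$ blocks and, reading from the right, the last $N$ blocks. Except with probability $Ce^{-c_0n}$, these exist and leave at least $\delta n/4$ labels of each word unexposed. Any such outcome has the probability that it would have for independent free blocks, and the unexposed labels are still i.i.d.\ uniform.

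If the words are in the image of $\Phi_j$, then three things happen.
\begin{itemize}
\item The two words have the same label counts. Given the exposed blocks, this has probability at most $Cn^{-(d-1)/2}$.
\item The walk read backwards from $S_{K+1}=0$ stays in $\W$ for $N$ steps. The steps are symmetric, so by Lemma \ref{survive} this has probability at most $Cn^{-p/2}$.
\item The forward walk has $\tau>m+N$. Given the first $m$ blocks, this has probability at most $C(1+|S_m|)^pn^{-p/2}\ind_{\{\tau>m\}}$.
\end{itemize}
Since $(d-1)/2+p=(d^2-1)/2$, these powers of $n$ cancel the one in (i).

For (iii), the Cauchy--Schwarz inequality bounds the expectation in (ii) by
\[
\fE[A^2;\tau>k_0]^{1/2}\,\fE[(1+|S_m|)^{2p};\tau>m]^{1/2}.
\]
Now apply the Markov property at $k_0$ and Lemma \ref{survive}.
\end{proof}

The last estimate is due to Kesten and Spitzer \cite{KS}. We include the short proof.

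\begin{lemma}\label{visits}
In the free model, with any starting point, let $V(h)$ be the number of visits of $H$ to $h$ during a time interval of length at most $n$. Then
\[
\fE V(h)^2\le Cn,\qquad\fE(V(h)-V(h'))^2\le C\sqrt n\,|h-h'| .
\]
\end{lemma}

\begin{proof}
The expected number of visits to any site in $n$ steps is at most $C\sqrt n$. The Markov property then gives the first bound.

A step of $H$ is the difference of two independent geometric variables with the same law. Its characteristic function $\phi$ satisfies $0\le\phi(\theta)\le1-c_0\theta^2$ on $[-\pi,\pi]$. Let $g=\ind_{\{h\}}-\ind_{\{h'\}}$. For the walk started at $h$ or $h'$, and any $m$,
\[
\Big|\sum_{k=0}^m\fE\,g(H_k)\Big|\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos((h-h')\theta)}{1-\phi(\theta)}\,d\theta\le C|h-h'| .
\]
Expand the square of $\sum_kg(H_k)$ and apply the Markov property at the earlier of the two times. This bounds the second moment by $C|h-h'|\,\fE[V(h)+V(h')]$.
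\end{proof}

\end{document}
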